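\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ex}{\mathbb{E}}

\title{A Short Proof of the Idempotent Theorem\\ for Approximate Spectral Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheung, Hatami, Zhao and Zilberstein proved that a subset of $\F_2^n$ with bounded approximate spectral norm can be built from boundedly many cosets, provided that the set and its complement are affine connected. Their proof relies on the Balog--Szemer\'edi--Gowers theorem and a Freiman-type theorem, and gives a tower-type bound.

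We give a short, self-contained proof whose main tools are the Fourier expansion and the Cauchy--Schwarz inequality. The resulting bound is exponential in a polynomial of the parameters. This answers their question of whether the tower is necessary.
\end{abstract}

\section{Introduction}

Let $G=\F_2^n$, and let $\wh G$ be the group of characters $\chi:G\to\{-1,1\}$. Every $f:G\to\R$ has an expansion $f=\sum_{\chi}\wh f(\chi)\chi$, where $\wh f(\chi)=\Ex_{x\in G}[f(x)\chi(x)]$. The \emph{spectral norm}, or \emph{algebra norm}, of $f$ is
\[
\|f\|_A=\sum_{\chi\in\wh G}|\wh f(\chi)|.
\]
This norm is submultiplicative, it is at least $\|f\|_\infty$, and it equals $1$ on the indicator function of any coset of a subgroup.

The \emph{coset complexity} of $A\subseteq G$ is the least $\ell$ such that $A$ can be obtained from $G$ and $\ell$ cosets by taking unions, intersections and complements. A set of coset complexity $\ell$ satisfies $\|\one_A\|_A\le3^\ell$. The converse is Green and Sanders' quantitative form of Cohen's idempotent theorem.

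\begin{theorem}[\cite{Cohen,GS}]\label{thm:cohen}
The coset complexity of a set $A\subseteq G$ with $\|\one_A\|_A\le M$ is bounded by a function of $M$ alone.
\end{theorem}

\paragraph{Approximate algebra norm}
For $\epsilon\in[0,\frac12)$, put
\[
\|f\|_{A,\epsilon}=\min\{\|g\|_A:\ \|f-g\|_\infty\le\epsilon\},
\]
where the minimum exists by compactness. Theorem~\ref{thm:cohen} fails for this quantity. If $B_k\subseteq\F_2^k$ is the set of vectors of Hamming weight at most $1$, then $\|\one_{B_k}\|_A\to\infty$, whereas $\|\one_{B_k}\|_{A,\epsilon}$ stays bounded for each fixed $\epsilon>0$ \cite[Lemma~3]{CHZZ}. Cheung, Hatami, Zhao and Zilberstein~\cite{CHZZ} showed that affine copies of $B_k$, in the set or in its complement, are the only obstruction. Their absence is expressed by the following notion.

\begin{definition}[Affine connectivity~\cite{CHZZ}]\label{def:connected}
A set $A\subseteq G$ is \emph{$k$-affine connected} if, whenever $a_1,\ldots,a_k$ are linearly independent and $a_0,a_0+a_1,\ldots,a_0+a_k\in A$, some $T\subseteq\{1,\ldots,k\}$ with $|T|\ge2$ satisfies $a_0+\sum_{i\in T}a_i\in A$.
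\end{definition}

\paragraph{Our contribution}
We give a new proof of the main theorem of~\cite{CHZZ}, with a better bound.

\begin{theorem}[Main theorem]\label{thm:main}
Let $k\ge2$ and $M\ge1$ be integers, and let $\epsilon\in[0,\frac12)$. There is an integer
\[
\ell=\ell(k,M,\epsilon)\le 2^{O\left(k^3M^6/(1-2\epsilon)^6\right)}
\]
such that the following hold for every $n$ and every $A\subseteq\F_2^n$ with $\|\one_A\|_{A,\epsilon}\le M$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item If $A$ or $A^c$ is not $k$-affine connected, then $\|\one_A\|_A\ge\sqrt k/2$.
\item If $A$ and $A^c$ are both $k$-affine connected, then $A$ has coset complexity at most $\ell$, and so $\|\one_A\|_A\le3^\ell$.
\end{enumerate}
\end{theorem}

\begin{remark}
The bound in~\cite{CHZZ} is a tower of twos of height $O(Mk/(1-2\epsilon))$. Section~4 of that paper asks whether a tower is necessary, and Theorem~\ref{thm:main} shows that it is not.
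\end{remark}

\begin{remark}
Theorem~\ref{thm:cohen} is not used in the proof. It follows by taking $\epsilon=0$ and $k=4M^2+1$, which rules out case~(i). This gives the bound $2^{O(M^{12})}$, weaker than the bound $\exp(M^{3+o(1)})$ of Sanders~\cite{Sanders}.
\end{remark}

\begin{remark}
The value $k=1$, which is formally allowed in~\cite{CHZZ}, is degenerate. A set is $1$-affine connected exactly when it has at most one element, so in case~(ii) we have $|G|\le2$ and $\ell=1$ works. The bound in~(i) holds for every nonempty $A$, since then $\|\one_A\|_A\ge1$. The empty set has to be excluded from~(i) when $k=1$.
\end{remark}

\subsection{Historical remarks and the general picture}

Cohen~\cite{Cohen} described the idempotent measures on locally compact Abelian groups. It\^o and Amemiya~\cite{IA} gave a short proof, and Host~\cite{Host} extended the theorem to non-Abelian groups. These short proofs are qualitative: they take a weak limit of translates and extract a subgroup from it. The quantitative proofs of Green and Sanders~\cite{GS,GSannals} and of Sanders~\cite{Sanders} find the subgroup by additive combinatorics instead. So does the proof in~\cite{CHZZ}, the only earlier proof of Theorem~\ref{thm:main} that we know. Recently, Beke, Goh, Hatami, Jaffe and Naylor~\cite{BGHJN} proved an analogue of Cohen's theorem for Schur multipliers. Their result concerns the exact norm.

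Our argument borrows from several sources. From~\cite{CHZZ} we take the idea of discarding the principal Fourier coefficient and inducting on the remaining norm by restricting to cosets. The elementary Lemmas~\ref{lem:upper} and~\ref{lem:lower} are also essentially from that paper. The use of odd convolution powers of a measure goes back to M\'ela~\cite{Mela}, and its link with connectivity appears in~\cite{GSannals,Sanders}.

The way we find a subgroup is a finite counterpart of the weak limit arguments of~\cite{IA,Host}. It is guided by stable group theory, in particular by the work of Hrushovski and Pillay~\cite{HP}; see~\cite{SandersStable} for the relation between stability and the algebra norm. Lemma~\ref{lem:concentration} is an energy-increment version of the ``good sets'' of Malliaris and Shelah~\cite{MS}. Related ideas are used for groups in~\cite{TW,CPT} and for matrices of bounded factorization norm in~\cite{GH}. The sequence in Claim~\ref{cl:sequence} imitates a Morley sequence. No result from these works is needed below.

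\subsection{Notation}

We write $[N]=\{1,\ldots,N\}$. Given vectors $x_i$ and a set $S$ of indices, we write $x_S=\sum_{i\in S}x_i$. The principal character is $\chi_0\equiv1$, and
\[
\|f\|_\circ=\sum_{\chi\ne\chi_0}|\wh f(\chi)|.
\]
For a subgroup $H\subseteq G$, let $H^\perp$ be the set of characters that equal $1$ on $H$. The average of $f$ over $H$ is then $\sum_{\chi\in H^\perp}\wh f(\chi)$. We regard a restriction $f|_{H+c}$ as the function $w\mapsto f(w+c)$ on the group $H$, and compute its norms there.

For a probability measure $\nu$ on $G$, we write $\Ex_\nu[f]=\sum_x\nu(x)f(x)$ and $\wh\nu(\chi)=\Ex_\nu[\chi]\in[-1,1]$.

We say that $g:G\to\R$ \emph{separates} $A$ if $g\ge1$ on $A$ and $g\le-1$ on $A^c$. We say that $\phi:G\to\R$ is \emph{dominated} by $g$ if $|\wh\phi(\chi)|\le|\wh g(\chi)|$ for all $\chi\ne\chi_0$.

\subsection{Proof overview}

\paragraph{The earlier proof}
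The proof in~\cite{CHZZ} builds up a union of cosets in stages. At each stage it finds a coset comparable in size to the part of $A$ not yet covered, using either the Balog--Szemer\'edi--Gowers theorem and a Freiman-type theorem or the induction hypothesis. It then regularizes this coset. A second induction, on a relative form of connectivity, shows that the process stops. The interaction of the two inductions produces the tower.

\paragraph{Overview of the proof of Theorem~\ref{thm:main}}
After rescaling, the approximating function $g$ separates $A$. By passing to the complement we may assume $\Ex[g]\le0$. Call a coset light if restricting to it lowers $\|g\|_\circ$ by at least $\frac12$. We show that boundedly many light cosets cover $A$, and a single induction then finishes the proof.

The main idea is to measure a set $X\subseteq A$ by the number $\tau(X)$ of light cosets needed to cover it, rather than by its cardinality. An extremal choice gives a set $X$, with $\tau(A)/\tau(X)$ bounded, and a measure $\nu$ on $X$. They have the property that every function dominated by $g$ is close to its $\nu$-mean on most of $X$, in the sense of $\tau$.

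It follows that averaging $g$ repeatedly over $\nu$ keeps it bounded away from zero. Connectivity provides a long average $h$ with $h(0)>0$. The translations that preserve the sign of $h$ form a subgroup whose cosets are light, and one of these cosets contains most of $X$. This forces $\tau(X)=1$.

\section{Basic facts}

We first record how the two norms behave under restriction.

\begin{lemma}\label{lem:restriction}
For every $f:G\to\R$ and every coset $H+c$, we have $\|f|_{H+c}\|_A\le\|f\|_A$ and
\[
\|f|_{H+c}\|_\circ\le\|f\|_\circ-\sum_{\chi\in H^\perp\setminus\{\chi_0\}}|\wh f(\chi)|.
\]
\end{lemma}

\begin{proof}
We have $f(w+c)=\sum_\chi\wh f(\chi)\chi(c)\chi(w)$. Each $\chi$ restricts to a character of $H$, which is principal exactly when $\chi\in H^\perp$. Both bounds follow from the triangle inequality.
\end{proof}

The next two lemmas give the norm estimates in Theorem~\ref{thm:main}.

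\begin{lemma}\label{lem:upper}
If $A$ has coset complexity at most $\ell$, then $\|\one_A\|_A\le3^\ell$.
\end{lemma}

\begin{proof}
If $A$ is built from cosets $C_1,\ldots,C_\ell$, then $\one_A$ is a sum of some of the $2^\ell$ products $f_1\cdots f_\ell$ with $f_i\in\{\one_{C_i},1-\one_{C_i}\}$. The two choices for $f_i$ have norms at most $1$ and $2$, so the total is at most $(1+2)^\ell$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $k\ge2$ and $A$ or $A^c$ is not $k$-affine connected, then $\|\one_A\|_A\ge\sqrt k/2$.
\end{lemma}

\begin{proof}
The restriction of $\one_A$ to some $k$-dimensional coset is, in suitable coordinates, $\one_{B_k}$ or $1-\one_{B_k}$. In particular $A\ne\emptyset$, so $\|\one_A\|_A\ge1$, which settles $k=2$.

For $k\ge3$, the density of $B_k$ is at most $\frac12$, so $\|1-\one_{B_k}\|_A\ge\|\one_{B_k}\|_A$. By Lemma~\ref{lem:restriction}, it suffices to bound the latter norm. The Fourier coefficients of $\one_{B_k}$ are the numbers $2^{-k}(1+z_1+\cdots+z_k)$ with $z\in\{-1,1\}^k$. By symmetry, $\|\one_{B_k}\|_A=\Ex|Z|$, where $Z$ is a sum of $k+1$ independent uniform signs. Since $\Ex[Z^2]=k+1$ and $\Ex[Z^4]\le3(k+1)^2$, H\"older's inequality gives
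\[
(\Ex|Z|)^2\ge\frac{\Ex[Z^2]^3}{\Ex[Z^4]}\ge\frac{k+1}{3}\ge\frac k4.\qedhere
\]
\end{proof}

We will use connectivity in the following form, which has no independence hypothesis.

\begin{lemma}\label{lem:odd}
Let $k\ge2$, let $A$ be $k$-affine connected, and let $b_0,\ldots,b_k\in A$ be not necessarily distinct. Then $b_I\in A$ for some $I\subseteq\{0,\ldots,k\}$ of odd size at least $3$.
\end{lemma}

\begin{proof}
Put $a_0=b_0$ and $a_i=b_0+b_i$ for $i\in[k]$. We first find $T\subseteq[k]$ with $|T|\ge2$ and $a_0+a_T\in A$. If $a_1,\ldots,a_k$ are independent, Definition~\ref{def:connected} provides it. Otherwise $a_U=0$ for some nonempty $U\subseteq[k]$. Take $T=U$ if $|U|\ge2$, and take $T=U\cup\{i\}$ for any $i\in[k]\setminus U$ if $|U|=1$.

Finally, $a_0+a_T=b_I$, where $I$ is whichever of $T$ and $T\cup\{0\}$ has odd size.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

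Section~\ref{sec:cover} proves the covering statement, and Section~\ref{sec:induction} iterates it.

\subsection{Part I: Covering by light cosets}\label{sec:cover}

The first lemma applies to any way $\tau$ of assigning sizes to sets.

\begin{lemma}\label{lem:concentration}
Let $R,\delta>0$ and $K\ge1$, and let $g:G\to\R$ satisfy $\|g\|_\circ\le R$. Let $A\subseteq G$ be nonempty, and let $\tau$ be a nonnegative function on the subsets of $A$ with $\tau(\emptyset)=0$. There are a nonempty set $X\subseteq A$ and a probability measure $\nu$ on $X$ such that
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $\tau(A)\le K^{R^2/\delta^2}\,\tau(X)$;
\item $\tau\bigl(\{x\in X:\phi(x)>\Ex_\nu[\phi]+\delta\}\bigr)\le\tau(X)/K$ for every $\phi$ dominated by $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u:\wh G\to\R$, let $Q(u)=\sum_{\chi\ne\chi_0}|\wh g(\chi)|\,u(\chi)^2$. For nonempty $Y\subseteq A$, let $e(Y)\in[0,R]$ be the minimum of $Q(\wh\mu)$ over the probability measures $\mu$ on $Y$. Choose a nonempty $X\subseteq A$ that maximizes
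\[
\tau(X)\,K^{R\,e(X)/\delta^2},
\]
and choose $\nu$ on $X$ with $Q(\wh\nu)=e(X)$. Comparing $X$ with $A$ gives~(i).

Let $Y$ be the set in~(ii). We may assume that it is nonempty, and choose $\mu$ on $Y$ with $Q(\wh\mu)=e(Y)$. By the Cauchy--Schwarz inequality,
\[
\delta<\Ex_\mu[\phi]-\Ex_\nu[\phi]
=\sum_{\chi\ne\chi_0}\wh\phi(\chi)\bigl(\wh\mu(\chi)-\wh\nu(\chi)\bigr)
\le\sqrt{R\,Q(\wh\mu-\wh\nu)}.
\]
On $[0,1]$, the quadratic $t\mapsto Q(\wh\nu+t(\wh\mu-\wh\nu))$ is minimized at $t=0$, because $(1-t)\nu+t\mu$ is a probability measure on $X$. Its linear coefficient is therefore nonnegative. Evaluating at $t=1$ gives
\[
e(Y)\ge e(X)+Q(\wh\mu-\wh\nu)\ge e(X)+\delta^2/R.
\]
The maximality of $X$ now implies $\tau(Y)\le\tau(X)/K$.
\end{proof}

\begin{definition}
A coset $C$ is \emph{light} for $g$ if $\|g|_C\|_\circ\le\|g\|_\circ-\frac12$.
\end{definition}

\begin{proposition}[Covering]\label{prop:cover}
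Let $k\ge2$ and $R\ge1$ be integers. Suppose that $A$ is $k$-affine connected and is separated by a function $g$ with $\|g\|_\circ\le R$ and $\Ex[g]\le0$. Then $A$ can be covered by at most
\[
L=2^{2^{12}(k+1)^3R^5}
\]
cosets that are light for $g$.
\end{proposition}

\begin{proof}
We may assume that $A$ contains a point $a$. Then $\|g\|_\circ\ge g(a)-\Ex[g]\ge1$, so every singleton is a light coset. For $Y\subseteq A$, let $\tau(Y)$ be the least number of light cosets that cover $Y$. This function is finite, monotone and subadditive, and it is positive on nonempty sets.

Apply Lemma~\ref{lem:concentration} with
\[
N=8(k+1)R,\qquad \delta=\frac1{2N},\qquad K=4^N
\]
to obtain $X$ and $\nu$. Since $K^{R^2/\delta^2}=2^{8N^3R^2}=L$, it suffices to prove that $\tau(X)=1$.

Define $g_0=g$ and $g_{i+1}(y)=\Ex_{x\sim\nu}[g_i(y+x)]$, so that $\wh{g_i}(\chi)=\wh g(\chi)\,\wh\nu(\chi)^i$.

\begin{claim}\label{cl:sequence}
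For every $y\in G$, there are $x_1,\ldots,x_N\in X$ such that
\[
|g(y+x_S)-g_{|S|}(y)|\le\tfrac12\qquad\text{for all }S\subseteq[N].
\]
\end{claim}

\begin{proof}
Having chosen $x_1,\ldots,x_{t-1}$, we choose $x_t\in X$ so that
\begin{equation}\label{eq:step}
|g_i(y+x_S+x_t)-g_{i+1}(y+x_S)|\le\delta
\qquad\text{for all }0\le i<N\text{ and }S\subseteq[t-1].
\end{equation}
To see that this is possible, note that $x\mapsto g_i(y+x_S+x)$ is dominated by $g$ and has $\nu$-mean $g_{i+1}(y+x_S)$. Apply Lemma~\ref{lem:concentration}(ii) to these functions and their negatives, of which there are at most $N2^N<K$ in total. The set of choices of $x_t$ that violate~\eqref{eq:step} has $\tau$-value less than $\tau(X)$, so it is not all of $X$.

Now fix $S\subseteq[N]$, and remove its elements one at a time, largest first. Applying~\eqref{eq:step} with $i=0,1,\ldots,|S|-1$ takes us from $g_0(y+x_S)$ to $g_{|S|}(y)$, with total error at most $|S|\delta\le\frac12$.
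\end{proof}

Since $|g|\ge1$ everywhere, Claim~\ref{cl:sequence} shows that $|g_i|\ge\frac12$ everywhere for all $i\le N$.

\begin{claim}\label{cl:positive}
There is an integer $j$ with $8R<j\le N$ and $g_j(0)>0$.
\end{claim}

\begin{proof}
Take $x_1,\ldots,x_N$ from Claim~\ref{cl:sequence} with $y=0$. For every $S\subseteq[N]$, we have $x_S\in A$ if and only if $g_{|S|}(0)>0$. In particular $g_1(0)>0$, because $x_1\in A$. Let $j$ be the largest odd integer in $[N]$ with $g_j(0)>0$.

Suppose that $j\le8R$. Then $[N]$ contains disjoint sets $S_0,\ldots,S_k$ of size $j$, and the points $b_i=x_{S_i}$ lie in $A$. Lemma~\ref{lem:odd} gives a set $I$ of odd size at least $3$ with $b_I\in A$. But $b_I=x_S$ for the set $S=\bigcup_{i\in I}S_i$, whose size $j|I|$ is odd and lies in $(j,N]$. This contradicts the choice of $j$.
\end{proof}

Fix such a $j$ and put $h=g_j$. Define the set $P$ and the subgroup $H$ by
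\[
P=\{y\in G:h(y)>0\},\qquad H=\{z\in G:P+z=P\}.
\]

\begin{claim}\label{cl:light}
Every coset of $H$ is light.
\end{claim}

\begin{proof}
Since $0\in P$, we have $H\subseteq P$, and so $h\ge\frac12$ on $H$. Averaging over $H$ and using $\wh h(\chi_0)=\Ex[g]\le0$, we get
\[
\frac12\le\sum_{\chi\in H^\perp}\wh h(\chi)\le\sum_{\chi\in H^\perp\setminus\{\chi_0\}}|\wh g(\chi)|.
\]
The claim follows from Lemma~\ref{lem:restriction}.
\end{proof}

It remains to put most of $X$ into one coset of $H$. Since characters take the values $\pm1$, we can write
\[
\phi(x):=\sum_{\chi\ne\chi_0}|\wh h(\chi)|\,|\chi(x)-\wh\nu(\chi)|
=\sum_{\chi\ne\chi_0}|\wh h(\chi)|\,\bigl(1-\wh\nu(\chi)\chi(x)\bigr).
\]
The second expression shows that $\phi$ is dominated by $g$. For $s\in[0,1]$, we have $js^j(1-s)\le(1+s+\cdots+s^{j-1})(1-s)\le1$, and hence $s^j(1-s^2)\le2/j$. Therefore
\[
\Ex_\nu[\phi]=\sum_{\chi\ne\chi_0}|\wh g(\chi)|\,|\wh\nu(\chi)|^j\bigl(1-\wh\nu(\chi)^2\bigr)\le\frac{2R}{j}<\frac14.
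\]
Let $X_0=\{x\in X:\phi(x)\le\Ex_\nu[\phi]+\delta\}$, so that $\phi<\frac12$ on $X_0$. For $x,x'\in X_0$ and $y\in G$,
\[
|h(y+x)-h(y+x')|\le\sum_{\chi\ne\chi_0}|\wh h(\chi)|\,|\chi(x)-\chi(x')|\le\phi(x)+\phi(x')<1.
\]
As $|h|\ge\frac12$ everywhere, $h(y+x)$ and $h(y+x')$ have the same sign. This holds for all $y$, so $P+x=P+x'$, that is, $x+x'\in H$.

Thus $X_0$ lies in a single coset of $H$, which is light by Claim~\ref{cl:light}. By Lemma~\ref{lem:concentration}(ii),
\[
\tau(X)\le\tau(X_0)+\tau(X\setminus X_0)\le1+\tau(X)/K.
\]
Since $K>2$ and $\tau(X)$ is a positive integer, $\tau(X)=1$.
\end{proof}

\subsection{Part II: Induction}\label{sec:induction}

\begin{lemma}\label{lem:induction}
Let $k,R,L$ be as in Proposition~\ref{prop:cover}, and let $0\le m\le2R$ be an integer. Suppose that $A$ and $A^c$ are $k$-affine connected, and that $A$ is separated by a function $g$ with $\|g\|_\circ\le m/2$. Then the coset complexity of $A$ is less than $(2L)^m$.
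\end{lemma}

\begin{proof}
We induct on $m$, for all dimensions at once. If $m=0$, then $g$ is constant, so $A$ is $\emptyset$ or $G$ and has coset complexity $0$.

Let $m\ge1$. Replacing $(A,g)$ by $(A^c,-g)$ changes neither the hypotheses nor the conclusion, so we may assume $\Ex[g]\le0$. By Proposition~\ref{prop:cover}, at most $L$ light cosets cover $A$.

Let $H+c$ be one of them, and put $A'=\{w\in H:w+c\in A\}$. Both $A'$ and $H\setminus A'$ are $k$-affine connected, since Definition~\ref{def:connected} is preserved by translation and by intersection with a coset. The function $g|_{H+c}$ separates $A'$ in $H$, and $\|g|_{H+c}\|_\circ\le(m-1)/2$. By induction, $A'$ is built inside $H$ from fewer than $(2L)^{m-1}$ cosets. Translating these by $c$ and adding $H+c$ itself, we can build $A\cap(H+c)$ inside $G$ from at most $(2L)^{m-1}$ cosets.

Taking the union over the cover, we build $A$ from at most $L(2L)^{m-1}<(2L)^m$ cosets.
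\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(i) is Lemma~\ref{lem:lower}. For~(ii), choose $f$ with $\|\one_A-f\|_\infty\le\epsilon$ and $\|f\|_A\le M$, and put
\[
g=\frac{2f-1}{1-2\epsilon},\qquad R=\left\lceil\frac{2M}{1-2\epsilon}\right\rceil.
\]
Then $g$ separates $A$ and $\|g\|_\circ\le R$. By Lemma~\ref{lem:induction} with $m=2R$, the coset complexity of $A$ is at most
\[
\ell:=(2L)^{2R}\le2^{2^{14}(k+1)^3R^6}.
\]
Lemma~\ref{lem:upper} gives $\|\one_A\|_A\le3^\ell$.
\end{proof}

\section{Concluding remarks and open problems}

\begin{itemize}
\item We have not optimized the exponents. For fixed $\epsilon>0$ and a sufficiently large constant $M$, the sets $B_{k-1}\subseteq\F_2^{k-1}$ show that $\ell$ must be $\Omega(\log k)$. Is $\ell$ bounded by a polynomial in $k$ when $M$ and $\epsilon$ are fixed?

\item In case~(ii), our bound on $\|\one_A\|_A$ is doubly exponential, because it passes through Lemma~\ref{lem:upper}. Can it be made singly exponential?

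\item The extension of Theorem~\ref{thm:main} to other groups was raised in~\cite{CHZZ}. Since the present proof needs no structure theorem for sets of small doubling, it may be a convenient starting point. One would need suitable replacements for Lemma~\ref{lem:odd} and for the function $\phi$, both of which use characteristic two.

\item Connectivity enters Proposition~\ref{prop:cover} only through Claim~\ref{cl:positive}. Without that claim the set $P$ may be empty, and then $H=G$. The argument therefore does not address \cite[Conjecture~1]{CHZZ}, which concerns monochromatic cosets of bounded codimension when no connectivity is assumed.
\end{itemize}

\end{document}
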